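# On Hidden Sorts and ω-Complete Specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergstra and Heering showed that every data type with a recursively enumerable equational theory has a finite ω-complete specification with hidden sorts and hidden functions, and that the hidden sorts are unnecessary if the data type is finite. We consider computable data types, for which hidden functions are known to suffice as long as only closed equations are to be derived. We show that hidden sorts cannot in general be eliminated: there is a single-sorted computable data type with a decidable equational theory that has no finitely based expansion. They can, however, be eliminated if the data type has a test for equality, or if it discriminates its free algebras. It follows that every data type with a decidable existential theory has a finitely based expansion, as do the positive integers with addition, multiplication and exponentiation.

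## 1 Introduction

We ask when the equational theory of a data type can be given a finite basis by adding auxiliary, or *hidden*, functions. The technique is familiar from process algebra. Bisimilarity has no finite equational axiomatisation over the basic fragment of CCS with parallel composition [Mol90], but it has one once left merge and communication merge are added [AFIL09]. That axiomatisation is *ω-complete*: it proves all the valid equations, open as well as closed. Such specifications are also of interest for partial evaluation [Hee86]. It is natural to wonder whether suitable hidden functions can always be found.

For closed equations the matter is well understood. Bergstra and Tucker showed that every computable data type has a finite equational initial algebra specification with hidden functions [BT87]. This fails for data types that are only semicomputable [Kas87, Kho98, HK12]; for these one may need *hidden sorts* as well.

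For ω-complete specifications there is an evident necessary condition, that the equational theory be recursively enumerable (r.e.). Bergstra and Heering proved that it is sufficient if hidden sorts and hidden functions are both allowed, and that hidden functions alone suffice for finite data types [BH94]. They also showed that hidden sorts can be needed for a different purpose, that of keeping all the homomorphic images of a data type among the models of its specification [BH95]. Their results leave the following question open, and we know of no later work answering it:

> Does every computable data type with an r.e. equational theory have a finite ω-complete specification with hidden functions, but without hidden sorts?

The semicomputable counterexamples are no help here, as they already fail on closed equations. The difficulty is rather that a function introduced to prove some equations brings new valid equations with it, and these must be proved in their turn.

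We show that the answer is negative. In Section 3 we describe an algebra of trees whose equations have no basis in boundedly many variables. Its term operations can be recognised by homomorphisms from its square, which we obtain by adapting the anti-unification of Plotkin and Reynolds [Plo70, Rey70]. In Section 4 we add a second sort, designed so that the equational theory remains decidable, but ceases to be r.e. as soon as any new operation on trees becomes definable. This yields the counterexample, Theorem 4.4, which can also be made single-sorted.

We then show that the answer is positive for two large classes of data types: those with a test for equality, and those in which any finitely many invalid equations can be falsified simultaneously. In Section 5 we give finitely many axioms from which a prescribed r.e. set of equations can be derived. The idea of doing so by evaluating codes goes back to Kleene and to Craig and Vaught [Kle52, CV58]. The main work, in Section 6, is to interpret the resulting functions on the given carrier so that they satisfy no unintended equations. The positive result is Theorem 7.1. In Section 7.1 we apply it to data types with a decidable existential theory, and to the algebra of Tarski's high school problem, which Gurevič showed not to be finitely based [Gur90]. Section 8 discusses some remaining questions.

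## 2 Technical preliminaries

We assume basic universal algebra and recursion theory, as in [BS81, Rog67]. Signatures are finite, may be many-sorted, and have a closed term of every sort. A *data type* is an algebra each of whose elements is the value of a closed term; we often confuse an element with a term naming it. A data type is *computable* if its true closed equations form a decidable set.

We write $\mathrm{Eq}(A)$ for the set of equations valid in $A$. If $A$ is a computable data type then the complement of $\mathrm{Eq}(A)$ is r.e., and so $\mathrm{Eq}(A)$ is r.e. if, and only if, it is decidable. The algebra is *finitely based* if $\mathrm{Eq}(A)$ is derivable from a finite subset. For a data type, such a subset is the same thing as a finite ω-complete initial algebra specification. An *expansion* of $A$ has the same sorts and carriers, and finitely many further operations. So our question concerns the existence of finitely based expansions.

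We say that $A$ is *discriminating* if, given finitely many equations not valid in $A$, there is one assignment at which they all fail. This is the notion of discrimination of free algebras used in algebraic geometry over groups [BMR99]. We say that $A$ *has switches* if for every two sorts there is a term $\mathrm{sw}(x,y,u,v)$, with $x,y$ of the first sort and $u,v$ of the second, whose value is $u$ if $x=y$ and $v$ otherwise. Given switches and two closed terms with distinct values, every quantifier-free formula translates effectively into an equivalent equation. The translation is correct in every algebra in which the terms used have these properties.

The following standard construction lets us pass between many sorts and one.

**Lemma 2.1.** *For every data type $A$ there is a single-sorted data type $A^\times$, carried by the product of the carriers of $A$, such that:*

1. *each of the properties of being computable, having an r.e. equational theory, being discriminating and having switches passes from $A$ to $A^\times$;*
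2. *$A$ has a finitely based expansion if, and only if, $A^\times$ has one.*

*Proof.* Let the sorts be $1,\dots,k$, and fix a closed term $e_i$ of each sort $i$. For any algebra $C$ of the signature, let $C^\times$ have carrier $C_1\times\dots\times C_k$. It has a $k$-ary operation $d$, which takes the $i$th component of its result from its $i$th argument. For each $f\colon s_1\dots s_n\to s$ it also has an operation $f^\times(x^1,\dots,x^n)$, with $s$th component $f(x^1_{s_1},\dots,x^n_{s_n})$ and $i$th component $e_i$ for $i\neq s$. Terms of $C^\times$ translate into $k$-tuples of terms of $C$ in the components of their variables, and conversely, effectively and uniformly in $C$. So $A^\times$ is a data type, and the first part holds.

The algebras isomorphic to some $C^\times$ are finitely axiomatised by equations. The *diagonal laws*

$$d(x,\dots,x)=x\qquad d(d(x_{11},\dots,x_{1k}),\dots,d(x_{k1},\dots,x_{kk}))=d(x_{11},\dots,x_{kk})$$

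say that the carrier is a product on which $d$ acts as described. For each $f$, one further equation says that $f^\times$ depends only on the stated components of its arguments, and another says that the components of its result other than the $s$th are the $e_i$. Translating bases, it follows that $C$ is finitely based if, and only if, $C^\times$ is.

Now if $A'$ expands $A$ then $(A')^\times$ expands $A^\times$. Conversely, an expansion of $A^\times$ has the same term operations as $(A')^\times$, where $A'$ is obtained by adding the components of the new operations to $A$. As having a finite basis depends only on the term operations, the second part follows. □

## 3 An algebra of trees

Take the signature with constants $0$ and $1$, a binary symbol $\cdot$, associating to the right, and a unary symbol $h$. Let $\mathrm{Th}$ be the theory with axioms

$$h(x_1\cdot\ldots\cdot x_n\cdot 0)=0\qquad(n\ge 0)\tag{1}$$

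A term is a *list* if it is $0$, or is $s\cdot t$ with $t$ a list. It is *normal* if it has no subterm $h(t)$ with $t$ a list. The normal terms with variables in $X$ form an algebra $F(X)$, whose operations build terms in the usual way, except that $h$ sends lists to $0$. This algebra satisfies (1), and every term is provably equal to its value in it. So $F(X)$ is the free $\mathrm{Th}$-algebra over $X$, and $\mathrm{Th}$ is decidable. Our algebra of trees is $B=F(\emptyset)$.

**Lemma 3.1.** *There are a countable set $X$, containing distinct variables $x_1,x_2,\dots$, and a computable homomorphism $\varphi\colon B\times B\to F(X)$, such that $\varphi(1,h^i(1))=x_i$ for all $i\ge1$.*

*Proof.* Let $X$ have a variable $x_{s,t}$ for each pair $s,t\in B$. Define $\varphi$ by recursion on normal terms, putting

$$\varphi(1,1)=1\qquad \varphi(s\cdot s',t\cdot t')=\varphi(s,t)\cdot\varphi(s',t')\qquad\varphi(h(s),h(t))=h(\varphi(s,t))$$

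where the operations on the right are those of $F(X)$. In all other cases put $\varphi(s,t)=0$ if $s$ or $t$ is a list, and $\varphi(s,t)=x_{s,t}$ if neither is.

An induction shows that $\varphi(s,t)$ is a list whenever $s$ or $t$ is. It is clear that $\varphi$ preserves $0$, $1$ and $\cdot$. It preserves $h$ at $(s,t)$ by the third clause if neither $s$ nor $t$ is a list. If one of them is a list, then $h$ sends $(s,t)$ to a pair with a component $0$, and $\varphi$ sends that pair to $0$. As $\varphi(s,t)$ is then a list, this is again $h(\varphi(s,t))$. Finally, take $x_i$ to be $x_{1,h^i(1)}$. □

**Lemma 3.2.** *We have $\mathrm{Eq}(B)=\mathrm{Th}$. For every $k$ there is an algebra $C_k$ that satisfies all equations of $\mathrm{Th}$ with at most $k$ variables, but does not satisfy $\mathrm{Th}$.*

*Proof.* An equation in $x_1,\dots,x_n$ that is valid in $B$ is valid in $B\times B$. Applying $\varphi$, it holds at the generators of $F(X)$, and so it belongs to $\mathrm{Th}$.

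Let $C_k$ consist of all terms in variables $c_0,\dots,c_k$. Its operations build terms, except that $h$ sends every list other than $\ell=c_0\cdot\ldots\cdot c_k\cdot0$ to $0$. Then (1) fails, as $h(\ell)\ne0$. No $c_i$ is a value of an operation, so a subalgebra with at most $k$ generators omits some $c_i$. A list whose entries lie in that subalgebra is therefore different from $\ell$, and the subalgebra satisfies (1). □

Call a triple $(u,v,w)$ of elements of $B^m$, where $m\ge1$, *dependent* if there is a homomorphism $\alpha\colon F(X)\to B$ such that $w_i=\alpha(\varphi(u_i,v_i))$ for all $i$. Only the values of $\alpha$ on finitely many variables matter, so the set of dependent triples is r.e.

**Proposition 3.3.**

1. *If $(u,v,w)$ is dependent, every equation in the signature of $B$ that holds at $u$ and at $v$ also holds at $w$.*
2. *If $f\colon B^n\to B$ is not a term operation of $B$, there is a dependent triple $(u,v,w)$ such that $u$ and $v$ lie in the graph of $f$ but $w$ does not.*
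3. *No term operation of $B$ has range $\{1,h(1)\}$.*

*Proof.* The first part holds because $\alpha\circ\varphi$ is a homomorphism.

For the second, let $u$ and $v$ be the points of the graph of $f$ over $(1,\dots,1)$ and $(h(1),\dots,h^n(1))$. Applying $\varphi$ componentwise gives $(x_1,\dots,x_n,t)$ for some $t\in F(X)$. Let $t'$ result from $t$ by replacing every variable other than $x_1,\dots,x_n$ by $0$. Then $(u,v,(\vec a,t'(\vec a)))$ is dependent for every $\vec a\in B^n$. As $f$ is not a term operation, $f(\vec a)\neq t'(\vec a)$ for some $\vec a$.

For the third, a term operation commutes with every $\alpha\circ\varphi$. So if it takes the values $1$ and $h(1)$ it takes every value $\alpha(x_1)$, and is surjective. □

## 4 A data type that needs hidden sorts

By Proposition 3.3, equations of $B$ cannot distinguish $\{u,v\}$ from $\{u,v,w\}$ when the triple is dependent, whereas any new operation can do so for some such triple. We now arrange that making this distinction amounts to solving the halting problem.

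Fix an r.e. set $H\subseteq\mathbb N$ that is not decidable. Effectively list all pairs consisting of a dependent triple and a natural number, writing the $c$th as $((u_c,v_c,w_c),e_c)$, with $u_c,v_c,w_c\in B^{m_c}$. We may suppose that the triple for $c=0$ is $(1,h(1),1)$. Put

$$R_c=\begin{cases}\{u_c,v_c,w_c\}&(\text{if } e_c\in H)\\ \{u_c,v_c\}&(\text{otherwise})\end{cases}$$

Then $R_c$ is the range of a function $G_c\colon\mathbb N\to B^{m_c}$, computable uniformly in $c$. Namely, $G_c(0)=u_c$ and $G_c(1)=v_c$, while $G_c(n+2)$ is $w_c$ if $e_c$ is enumerated into $H$ within $n$ steps, and is $u_c$ otherwise.

Let $W$ be the set of words over $\{\mathsf a,\mathsf b,\#\}$. We need a computable function $\gamma\colon W\to\mathbb N$ with two properties:

- **(G1)** For every finite partial function $p$ from $W$ to $\mathbb N$ there is a word $z$, beginning with $\#$, such that $\gamma(yz)=p(y)$ for all $y$ in the domain of $p$.
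- **(G2)** For all distinct words $z,z'$ there is a word $y$ such that $\gamma(\mathsf byz)=0$ and $\gamma(\mathsf byz')=1$.

We build it in stages, meeting one instance of these requirements at each stage. Only finitely many values have been assigned at any time, so it suffices to take the witness longer than every word that already has a value. We end each stage by giving the value $0$ to the first word that has none.

Fix computable bijections $\beta\colon\mathbb N\to B$ and $\nu\colon\{(c,i)\mid 1\le i\le m_c\}\to\mathbb N$. Say that a word is *headed* if it has a prefix of the form $\mathsf a^n\mathsf b$. Define $g\colon W\to B$ by

$$g(\mathsf a^{\nu(c,i)}\mathsf by)=G_c(\gamma(\mathsf a^c\mathsf by))_i\qquad\qquad g(y)=\beta(\gamma(y))\quad(y\text{ not headed})$$

Our data type $D$ has a sort of trees, which is the algebra $B$, and a sort of words, which is $W$ with the empty word and the three operations of prefixing a letter. Its one other operation is $g$. It is evidently computable.

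We partition $W$ into finite *blocks*, each with an associated relation on $B$. A word that is not headed forms a block by itself, with relation $B$. For each $c$ and $y$, the words $\mathsf a^{\nu(c,i)}\mathsf by$ $(1\le i\le m_c)$ form a block, with relation $R_c$.

**Lemma 4.1.** *If $Y$ is a finite union of blocks, then $\{(g(yz))_{y\in Y}\mid z\in W\}$ is the product of the relations of these blocks.*

*Proof.* For any $z$, a block of the second kind contributes the tuple $G_c(\gamma(\mathsf a^c\mathsf byz))$, which lies in $R_c$. This gives one inclusion. If $z$ begins with $\#$, a block $\{y\}$ of the first kind contributes $\beta(\gamma(yz))$, as $yz$ is not headed. The words $\mathsf a^c\mathsf by$ and $y$ arising in this way from different blocks are different. So (G1) gives the other inclusion. □

**Proposition 4.2.** *The equational theory of $D$ is decidable.*

*Proof.* A term of sort word is either closed or of the form $yz$, with $y$ a word and $z$ a variable. An equation between two such terms is valid only if they are identical.

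Given an equation of sort tree, first replace each closed subterm headed by $g$ by its value. Then replace the subterms $g(yz)$ by new tree variables, one for each pair $(y,z)$. The result is an equation in the signature of $B$. Apply Lemma 4.1 to each word variable, adding unused tree variables to complete the blocks. We find that the original equation is valid if, and only if, the new one holds throughout a certain product of copies of $B$ and of relations $R_c$. The indices $c$ can be computed from the equation.

We may replace any one factor $R_c$ by $\{u_c,v_c\}$ without changing the answer. To see this, fix the values of the other variables, name them by closed terms, and use Proposition 3.3(1). Having done so for every such factor, we are left with finitely many questions about validity in $B$. These are decidable by Lemma 3.2. □

**Proposition 4.3.** *Let $D'$ be an expansion of $D$ whose equational theory is r.e. Then every term operation $B^n\to B$ of $D'$ is a term operation of $B$, and every term operation $B^n\to W$ of $D'$ is constant.*

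*Proof.* Suppose that $f\colon B^n\to B$ is a term operation of $D'$ but not of $B$, and take $(u,v,w)$ as in Proposition 3.3(2). Given $e$, we can find a $c$ indexing the pair $((u,v,w),e)$. Write $t_i$ for the term $g(\mathsf a^{\nu(c,i)}\mathsf bz)$. By Lemma 4.1, the equation

$$f(t_1,\dots,t_n)=t_{n+1}$$

is valid in $D'$ just when $R_c$ is contained in the graph of $f$, that is, just when $e\notin H$. So the complement of $H$ is r.e., a contradiction.

Next, suppose that a term operation $f\colon B^n\to W$ takes distinct values $z$ and $z'$, and choose $y$ by (G2). Then

$$g(\mathsf a^{\nu(0,1)}\mathsf by\,f(\vec x))=G_0(\gamma(\mathsf by\,f(\vec x)))$$

is a term operation of $D'$ with range $\{1,h(1)\}$. It is a term operation of $B$ by the first part, contradicting Proposition 3.3(3). □

**Theorem 4.4.** *There is a single-sorted computable data type with a decidable equational theory that has no finitely based expansion.*

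*Proof.* By Lemma 2.1 and Proposition 4.2, it is enough to show that $D$ has no finitely based expansion. Suppose that $D'$ is one, with a basis $E$ whose equations have at most $k$ variables each. Then $\mathrm{Eq}(D')$ is r.e., and Proposition 4.3 applies.

We define an algebra $C'$ of the signature of $D'$, with carriers $C_k$ and $W$. Consider an operation $f$ of $D'$, and fix values $\vec y$ for its word arguments; these values are named by closed terms. If $f$ returns a word, the result does not depend on the tree arguments, and we give $f$ that same result in $C'$. If $f$ returns a tree, it is given by a term $t_{f,\vec y}$ of the signature of $B$ in its tree arguments, and we interpret it in $C'$ by that term. For the four operations of $B$ we choose the evident terms, so that they keep their meaning in $C_k$.

Take an equation of $E$ and fix values for its word variables. By induction on terms, each subterm of sort word has a constant value, the same in $D'$ as in $C'$. Likewise, each subterm of sort tree is given in both algebras by one and the same term of the signature of $B$, in the tree variables of the equation. So an equation of sort word holds in $C'$. An equation of sort tree becomes an equation valid in $B$ with at most $k$ variables, and so it too holds in $C'$.

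Thus $C'$ satisfies $E$. But it does not satisfy all the equations (1), which are valid in $D'$. So $E$ is not a basis. □

## 5 Hidden functions for enumerating equations

We now turn to the positive results. In this section and the next, $A$ is an infinite single-sorted computable data type with signature $\Sigma$, whose equational theory is r.e. We suppose that it is discriminating or has switches, and fix one of these two cases. We also fix a closed $\Sigma$-term $Z$.

Our first hidden symbols are unary symbols $S$, $J$, $\mathrm{fst}$ and $\mathrm{snd}$, and a binary symbol $\langle-,-\rangle$, with axioms

$$\mathrm{fst}\langle x,y\rangle=x\qquad\mathrm{snd}\langle x,y\rangle=y\tag{P}$$

Terms built from these symbols and $\Sigma$ are called *basic*. The *numerals* are the terms $\underline n=S^nZ$. We write $[x_1,\dots,x_n]$ for $\langle x_1,\langle\dots\langle x_n,Z\rangle\dots\rangle\rangle$, and $\pi_i r$ for $\mathrm{fst}(\mathrm{snd}^{i-1}r)$.

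Next come finitely many ternary symbols $I_1,\dots,I_m$, the *iterators*. Each $I_k$ has a *body* $u_k(r)$, a term in the one variable $r$ built from the basic symbols and $I_1,\dots,I_{k-1}$. Its axioms are

$$I_k(Sx,y,r)=I_k(x,Sy,r)\tag{I1}$$

$$I_k(Z,Sy,r)=I_k(y,Z,u_k(r))\tag{I2}$$

$$I_k(Z,Z,r)=r\tag{I3}$$

These prove $I_k(\underline n,Z,r)=u_k^n(r)$ for every $n$. Unlike the usual recursion equations, they count all the way down to $Z$ before each use of the body. This will matter in models containing elements with infinitely many predecessors.

**Lemma 5.1.** *Let $\tau_{l,n}(r)$ be basic terms in the variable $r$ whose codes depend primitive recursively on $l$ and $n$. Then there are iterators and a term $\mathrm{ev}(x,y,r)$ such that (P) and the iterator axioms prove $\mathrm{ev}(\underline l,\underline n,r)=\tau_{l,n}(r)$ for all $l$ and $n$.*

*Proof.* Given terms $t(\vec z)$ and $t'(x,w,\vec z)$, we can use projections to write a body that provably sends $[x,w,\vec z]$ to $[Sx,t'(x,w,\vec z),\vec z]$. Add an iterator $I$ with this body, and let $f(x,\vec z)$ be the term $\pi_2 I(x,Z,[Z,t(\vec z),\vec z])$. Then, for every $n$, we can prove

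$$f(\underline 0,\vec z)=t(\vec z)\qquad f(\underline{n+1},\vec z)=t'(\underline n,f(\underline n,\vec z),\vec z)$$

So, adding finitely many iterators, we can represent any given primitive recursive function on numerals. We can also make definitions by finitely many cases on a numeral.

Let $\mathrm{len}(x,y)$ and $\mathrm{sym}(x,y,i)$ represent the length and the code of the $i$th symbol, counting from $0$, of $\tau_{x,y}$ written in postfix notation. Define $\mathrm{step}(c,w,r)$ by cases on $c$. It is $\langle r,w\rangle$ if $c$ codes the variable, and it is $\langle f(\pi_aw,\dots,\pi_1w),\mathrm{snd}^aw\rangle$ if $c$ codes an $a$-ary symbol $f$. Now define, for numerals $i$,

$$\mathrm{run}(Z,x,y,r)=Z\qquad \mathrm{run}(Si,x,y,r)=\mathrm{step}(\mathrm{sym}(x,y,i),\mathrm{run}(i,x,y,r),r)$$

This is the usual evaluation of a postfix expression with a stack. So we may take $\mathrm{ev}(x,y,r)$ to be $\mathrm{fst}(\mathrm{run}(\mathrm{len}(x,y),x,y,r))$. □

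Let $Q_0,Q_1,\dots$ be a standard numbering of the r.e. sets of quintuples of basic terms in $r$. By Kleene's normal form theorem, we can choose the $\tau_{l,n}$ primitive recursively so that, as $n$ varies, $(\tau_{5j,n},\dots,\tau_{5j+4,n})$ runs through $Q_j\cup\{(Z,Z,Z,Z,Z)\}$. We fix the iterators and the term $\mathrm{ev}$ given by the lemma; they do not depend on $j$. One further ternary symbol $K$ completes our signature $\Sigma^+$.

Put

$$\Phi(r,x,y,z)=[\,r,\ I_1(x,y,z),\dots,I_m(x,y,z),\ K(Jx,y,z)\,]$$

We say that a quintuple $(t_0,\dots,t_4)$ *stands for* the equation

$$t_0(r)=t_4(\Phi(r,t_1(r),t_2(r),t_3(r)))$$

An equation is *codable* if it is between basic terms, or has one of the forms $I_k(a,b,c)=d$ and $K(Ja,b,c)=d$ with $a,b,c,d\in A$.

From a codable equation one can compute a quintuple, its *code*, standing for an equation equivalent to it under (P). For an equation $s=t$ between basic terms in $x_1,\dots,x_n$, take

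$$\big(s(\pi_1r,\dots,\pi_nr),\ Z,\ Z,\ Z,\ t(\pi_1\pi_1r,\dots,\pi_n\pi_1r)\big)$$

For the other two forms take $(d,a,b,c,\pi_ir)$ with the appropriate $i$.

For each $j$, write $\mathrm{ev}_i(y,r)$ for $\mathrm{ev}(\underline{5j+i},y,r)$, and put

$$L_j(x,r)=\mathrm{ev}_0(x,r)\qquad R_j(y,r)=\mathrm{ev}_4\big(y,\Phi(r,\mathrm{ev}_1(y,r),\mathrm{ev}_2(y,r),\mathrm{ev}_3(y,r))\big)$$

We want these two terms to agree on numerals, without asking that they agree elsewhere. That is the purpose of $K$, whose axioms are

$$K(Sx,y,r)=K(x,Sy,r)\tag{K1}$$

$$K(x,Z,r)=L_j(x,r)\tag{K2}$$

$$K(Z,y,r)=R_j(y,r)\tag{K3}$$

Note that $K$ does not occur in $L_j$, and occurs in $R_j$ only with a first argument headed by $J$.

Let $E_j$ be the finite set consisting of (P), (I1)–(I3) and (K1)–(K3). In the case of switches we also include, for each hidden symbol $f$, the axiom

$$\mathrm{sw}(x,y,f(u_1,\dots,u_n),f(v_1,\dots,v_n))=f(\mathrm{sw}(x,y,u_1,v_1),\dots,\mathrm{sw}(x,y,u_n,v_n))\tag{Sw}$$

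**Lemma 5.2.** *Suppose that $Q_j$ is the set of codes of a set $\Gamma$ of codable equations. Then $E_j$ proves $\Gamma$. Conversely, $\Gamma$ and the axioms of $E_j$ other than (K3) prove every instance of (K3) in which $y$ is a numeral.*

*Proof.* Axioms (K1) and (K2) give $K(Z,\underline n,r)=K(\underline n,Z,r)=L_j(\underline n,r)$. So, under the axioms other than (K3), the instance of (K3) at $\underline n$ is equivalent to $L_j(\underline n,r)=R_j(\underline n,r)$. By Lemma 5.1 this is equivalent to the equation for which $(\tau_{5j,n},\dots,\tau_{5j+4,n})$ stands. Up to equivalence, the equations so obtained are those of $\Gamma$, together with $Z=Z$. □

Finally, we define an r.e. set $\Theta$ of equations between basic terms. In the discriminating case it is $\mathrm{Eq}(A)$. In the case of switches it also contains the translations into equations of

$$Sx=Sy\Rightarrow x=y\qquad S^nx\neq x\ \ (n\ge1)\qquad Sx\ne Z\qquad Jx\neq Z\qquad Jx\ne Sy\tag{2}$$

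## 6 Interpreting the hidden functions

We construct the hidden functions from finite approximations, in the manner of model-theoretic forcing [Hod85]. Fix $j$, and let $U$ be a $\Sigma$-algebra with $A$ as a subalgebra.

A *fragment* $p$ over $U$ consists of a finite set $|p|\subseteq U$ containing $Z$, and a partial operation on $|p|$ for each hidden symbol, subject to the conditions below. Its *entries* are the equalities $f(\vec a)=b$ making up these partial operations. Terms are evaluated in $p$ from the inside out, using its entries and the operations of $U$, and so may be undefined. The first condition is:

1. $S$ is injective, has no cycles, and does not take the value $Z$. No value of $J$ is $Z$ or a value of $S$.

The *roots* of $p$ are the elements of $|p|$ that are not values of $S$. Every element of $|p|$ is then uniquely of the form $S^ia_0$ with $a_0$ a root; it is a numeral if $a_0=Z$. The remaining conditions are:

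2. If $\langle a,b\rangle=c$ is an entry, so are $\mathrm{fst}\,c=a$ and $\mathrm{snd}\,c=b$.
3. If either side of (I1) or (K1) is defined at an assignment, so is the other, with the same value.
4. If the left side of (I2), (I3), (K2) or (K3) is defined at an assignment, so is the right side, with the same value. For (K3) this is required only when $y$ is not a numeral.

A fragment $q$ *extends* $p$ if it has all the elements and entries of $p$, and every root of $p$ is a root of $q$. It *refutes* an equation if, at some assignment, both sides are defined and have different values. For fragments over $A$, all these notions are decidable once the refuting assignment is supplied.

Suppose that $a=S^ia_0$ and $b=S^{i'}b_0$, with $a_0$ and $b_0$ roots, and put $n=i+i'$. The *line* through $(a,b,c)$ consists of the triples

$$(S^la_0,\ S^{n-l}b_0,\ c)\qquad(0\le l\le n)$$

and $n$ is its *length*. Condition 3 says that if $I_k$ or $K$ is defined at a triple, then the whole line through that triple exists in $p$, and the operation is defined and constant on it.

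**Lemma 6.1.** *Given a fragment $p$ over $U$, a $\Sigma^+$-term, and an assignment in $U$, there is an extension $q$ of $p$ in which the term is defined at that assignment.*

*Suppose, further, that $M$ is a model of $E_j$, and that $\theta\colon U\to M$ is a $\Sigma$-homomorphism under which every element of $M$ has infinitely many preimages. If $\theta$ sends the entries of $p$ to equalities true in $M$, then $q$ can be chosen with the same property.*

*Proof.* It is enough to show how to define a single undefined application $f(\vec a)$, and we may first add $\vec a$ to $|p|$. An element of $U$ is *fresh* if it lies outside the current fragment. If $f$ is $S$, $J$, $\mathrm{fst}$, $\mathrm{snd}$ or pairing, we give the application a fresh value. For pairing we also add the two entries required by condition 2. The four conditions are preserved.

We next treat $I_1,\dots,I_m$ in turn, each by induction on the length of the line through its arguments. We then treat $K$ when its first argument is not a numeral, and lastly $K$ when it is. Let the arguments be $(a,b,c)$, with $a_0$, $b_0$ and $n$ as above. First extend the fragment so that $S^na_0$ and $S^nb_0$ are defined. Then choose a value as follows.

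- For $I_k$, with $a_0=b_0=Z$ and $n=0$, take $c$.
- For $I_k$, with $a_0=Z$ and $n>0$, take the value of $I_k(S^{n-1}b_0,Z,u_k(c))$.
- For $K$, with $b_0=Z$, take the value of $L_j(S^na_0,c)$.
- For $K$, with $a_0=Z$ and $b_0\neq Z$, take the value of $R_j(S^nb_0,c)$.
- In every other case take a fresh element.

The terms used here can be made defined by the earlier cases. In the second clause, $u_k$ involves only earlier symbols, and the new line has length $n-1$. In the fourth, $K$ is applied only to a first argument that is a value of $J$, and so is not a numeral.

If our application has become defined in the course of these extensions, we are done. Otherwise the operation is undefined on the whole line, and we give it the chosen value there. This preserves condition 3, and the first four clauses are exactly what condition 4 requires.

For the second assertion, choose each fresh value for an application $f(\vec a)$ among the preimages of $f^M(\theta\vec a)$. Every other new entry follows from entries already considered by the axioms of $E_j$, and so its image is true in $M$. □

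A fragment is *saturated* if each of its roots other than $Z$ is a value of $J$. The *record* of a fragment $p$ over $A$ is the following finite set of codable equations: its entries for symbols other than $K$, together with the equations $K(Ja,b,c)=d$ that hold in $p$.

**Lemma 6.2.** *Every fragment over $A$ has a saturated extension. If $p$ is saturated, and $E_j$ proves $\mathrm{Eq}(A)$ and the record of $p$, then $E_j$ proves every entry of $p$.*

*Proof.* Given a root $a\ne Z$ that is not a value of $J$, prolong the numerals by a fresh element $c$ and add the entry $Jc=a$. This creates no new root, so repeating it gives a saturated extension.

For the second part, consider an entry $K(a,b,c)=d$, with $a_0$, $b_0$ and $n$ as before. If $a_0\neq Z$, then $a_0$ is a value of $J$. The entry at $(a_0,S^nb_0,c)$ therefore follows from the record, and the given entry follows by (K1).

If $a_0=Z$, then (K1), with (K2) or (K3), proves $K(a,b,c)$ equal to $L_j(S^na_0,c)$ or $R_j(S^nb_0,c)$, according as $b_0$ is $Z$ or not. By conditions 3 and 4 this term has value $d$ in $p$. Its evaluation uses only operations of $A$ and entries already shown to be provable. □

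Say that $U$ is *locally embeddable* in $A$ if every finite $V\subseteq U$ has an injection into $A$ that fixes $V\cap A$ and preserves all applications of $\Sigma$-operations whose arguments and value lie in $V$.

**Lemma 6.3.** *Let $p$ be a fragment over $A$, and let $U$ be locally embeddable in $A$. If an extension of $p$ over $U$ refutes an equation, then so does an extension of $p$ over $A$.*

*Proof.* Let $q$ be the given extension. Conditions 3 and 4 concern only finitely many assignments, since each variable involved is an argument of a hidden symbol in the side assumed to be defined. Let $V$ consist of $|q|$ and the values of all subterms in the corresponding evaluations and in the refutation. Copy $q$ into $A$ along an injection of $V$ as above.

The copy satisfies conditions 1 and 2 and extends $p$. The sides assumed to be defined in conditions 3 and 4 involve $\Sigma$ only through $Z$. So the assignments at which they are defined in the copy are just the images of those for $q$. All the chosen evaluations are preserved, and hence the copy is a fragment refuting the equation. □

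We can now show that any equation that cannot be proved can still be made false.

**Proposition 6.4.** *Let $p$ be a saturated fragment over $A$, and suppose that $E_j$ proves $\Theta$ and the record of $p$. If $E_j$ does not prove $s=t$, then some extension of $p$ over $A$ refutes it.*

*Proof.* By Lemma 6.2, the entries of $p$ hold in every model of $E_j$. In each of our two cases we find a refuting extension over a locally embeddable algebra; Lemma 6.3 then completes the proof.

**The discriminating case.** Let $M$ be a countable model of $E_j$ in which $s=t$ fails. Let $U$ be the free $\mathrm{Eq}(A)$-algebra on a countably infinite set of generators. It contains $A$ as its subalgebra of closed terms. As $A$ is discriminating, any finitely many distinct elements of $U$ are kept distinct by some homomorphism to $A$. So $U$ is locally embeddable in $A$.

Since $M$ satisfies $\mathrm{Eq}(A)$, there is a $\Sigma$-homomorphism $\theta\colon U\to M$ sending infinitely many generators to each element. Lift to $U$ an assignment at which $s=t$ fails in $M$. By Lemma 6.1, there is an extension $q$ of $p$ in which $s$ and $t$ are defined at the lifted assignment, and whose entries are respected by $\theta$. The values of $s$ and $t$ have different images under $\theta$, so $q$ refutes the equation.

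**The case of switches.** By Birkhoff's theorem, $s=t$ fails in some subdirectly irreducible model $M$ of $E_j$. We first show that $\mathrm{sw}$ is a switch on $M$, by the usual argument for discriminator varieties [McK75].

Fix $a,b\in M$, and put $\delta(u,v)=\mathrm{sw}(a,b,u,v)$. By $\mathrm{Eq}(A)$ and (Sw), $\delta$ is a homomorphism $M^2\to M$ satisfying the binary diagonal laws. So it decomposes $M$ as a direct product, and must therefore be a projection. The equations $\mathrm{sw}(x,x,u,v)=u$ and $\mathrm{sw}(x,y,x,y)=y$ show that it is the first projection if $a=b$, and the second if not.

For distinct $a,b\in A$, the equation $\mathrm{sw}(a,b,u,v)=v$ belongs to $\mathrm{Eq}(A)$. So $a$ and $b$ remain distinct in $M$, and we may regard $A$ as a subalgebra of the $\Sigma$-reduct $U$ of $M$. The translation of formulas into equations is now correct in $M$. Hence every universal $\Sigma$-sentence true in $A$ is true in $U$.

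It follows that $U$ is locally embeddable in $A$. For the existence of the required injection of a finite set is expressed by an existential $\Sigma$-sentence, and that sentence is true in $U$. Moreover, $M$ satisfies (2). So $S$ divides $M$ into *chains*, each ordered like $\mathbb N$ or $\mathbb Z$, and one of these consists of the numerals.

It remains to cut a finite fragment out of $M$. A *call* is a hidden symbol together with a tuple of arguments from $M$; the evaluation of a term in $M$ makes finitely many calls. We say which calls each call *needs*.

- A call $\langle a,b\rangle$ needs the calls of $\mathrm{fst}$ and $\mathrm{snd}$ on its value.
- A call $I_k(\underline i,b,c)$, where $S^ib=Sb'$ for some $b'\in M$, needs the calls made by $I_k(b',Z,u_k(c))$.
- A call $K(a,\underline i,c)$ needs the calls made by $L_j(S^ia,c)$.
- A call $K(\underline i,b,c)$, where $b$ is not a numeral, needs the calls made by $R_j(S^ib,c)$.

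No other call needs anything.

There is no infinite sequence of calls each needing the next. Indeed, a call of $I_k$ needs only calls of earlier symbols and one further call of $I_k$. If $b$ is a numeral, the first two arguments of that further call are numerals with a smaller sum. If $b$ is not a numeral then neither is $b'$, and the further call needs nothing. A call of $K$ needs another call of $K$ only in the last clause. The first argument of that other call is a value of $J$, so it needs no call of $K$ in its turn.

Start with the calls given by the entries of $p$, and those made by $s$ and $t$ at an assignment where they differ. By König's lemma, their closure $\mathcal C$ under needing is finite. Let $V$ consist of $|p|$ and all arguments and values of calls in $\mathcal C$. In each chain meeting $V$, call the least element of $V$ its *base*. Choose $N$ so that every element of $V$ is $S^ie$ for some base $e$ and some $i\le N$.

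Let $|q|$ consist of the elements $S^ie$, with $e$ a base and $i\le 2N$. Give $q$ the following entries, with their values taken from $M$:

- the calls in $\mathcal C$;
- the calls $S(S^ie)$, with $e$ a base and $i<2N$;
- for each call of $I_k$ or $K$ in $\mathcal C$, the calls of that symbol on the line through its arguments, taking the bases as roots.

The lines lie in $|q|$ by the choice of $N$, and the operations are constant on them by (I1) and (K1). So condition 3 holds. Condition 1 follows from (2), and condition 2 from the closure of $\mathcal C$. Also, $Z$ is a base, so an element of $|q|$ is a numeral in $q$ just when it is one in $M$.

For condition 4, the case of (I3) is immediate. A defined left side of (I2), (K2) or (K3) is an end of the line through some call in $\mathcal C$. Whenever the condition applies, that call needs all the calls made by the right side. The right side is therefore defined in $q$, and it has the correct value because $M$ satisfies $E_j$.

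Finally, a root of $p$ is either $Z$ or a value of $J$. It therefore has no predecessor in $M$, and is a root of $q$. So $q$ extends $p$, and it refutes $s=t$. □

## 7 Finite bases without hidden sorts

There is still a circularity to remove. The fragments are chosen by reference to the axioms, while the axioms must prove the records of the fragments. The recursion theorem deals with this.

**Theorem 7.1.** *Let $A$ be a computable data type that is discriminating or has switches. Then $A$ has a finitely based expansion if, and only if, its equational theory is r.e.*

*Proof.* The condition is clearly necessary. For sufficiency we may assume, by Lemma 2.1, that $A$ is single-sorted. Every finite data type has a finitely based expansion [BH94], so we may also assume that $A$ is infinite, and use the two preceding sections.

Effectively list the closed $\Sigma^+$-terms and the $\Sigma^+$-equations. For each $j$ we describe a procedure enumerating a set $\Gamma_j$ of codable equations. It enumerates $\Theta$ and, in parallel, tries to construct fragments $p_0,p_1,\dots$ over $A$, each extending the one before. The fragment $p_0$ has the single element $Z$ and no entries. Stage $n$ has two steps.

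1. Search for a saturated extension $p'_n$ of $p_n$ in which the $n$th closed term is defined; one exists by Lemmas 6.1 and 6.2. Enumerate its record into $\Gamma_j$.
2. Search simultaneously for a proof of the $n$th equation from $E_j$, and for an extension of $p_n'$ refuting it. If a proof is found first, put $p_{n+1}=p_n'$. If an extension is found first, take it as $p_{n+1}$.

The set $\Gamma_j$ is r.e., uniformly in $j$, whether or not all the stages terminate. So, by the recursion theorem, there is a $j$ for which $Q_j$ is the set of codes of $\Gamma_j$. Fix such a $j$. By Lemma 5.2, $E_j$ proves $\Gamma_j$.

Whenever the second step of stage $n$ is reached, $\Gamma_j$ contains $\Theta$ and the record of $p_n'$. By Proposition 6.4, one of the two searches therefore succeeds. So every stage terminates. As every element of $A$ has a name, the union of the $p_n$ interprets each hidden symbol by a total operation. This gives an expansion $A^+$ of $A$.

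We check that $A^+$ satisfies $E_j$. It satisfies all the records, and it satisfies $\Theta$, using condition 1 in the case of switches. So it satisfies $\Gamma_j$. By conditions 2–4 it satisfies (P), (I1)–(I3), (K1) and (K2), and also (K3) when $y$ is not a numeral. The axioms (Sw), if present, hold for arbitrary operations on $A$. The remaining instances of (K3) then hold by Lemma 5.2.

Finally, every equation is either provable from $E_j$ or refuted by some $p_n$, and in the latter case it fails in $A^+$. So $E_j$ is a finite basis for $A^+$. □

### 7.1 Two applications

**Corollary 7.2.** *A data type has a finitely based expansion with switches if, and only if, its existential theory is decidable.*

*Proof.* Suppose that the existential theory of $A$ is decidable, and add switches to $A$. They can be eliminated from any equation by distinguishing cases, leaving a quantifier-free formula. So the expansion is computable and has a decidable equational theory, and Theorem 7.1 applies.

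Conversely, suppose that $A$ has such an expansion. We may assume that some sort has two elements. Translating formulas into equations, we see that the universal theory of $A$ is r.e. It includes the true closed equations and their true negations, so $A$ is computable. The existential theory is therefore r.e. as well, and hence decidable. □

In particular, every data type with a decidable first-order theory has a finite ω-complete specification without hidden sorts. This includes all data types with an automatic presentation [KN95].

Our second application is to the algebra $\mathbf N=(\{1,2,\dots\},1,+,\times,\uparrow)$ of Tarski's high school problem, where $\uparrow$ is exponentiation. Its equational theory is decidable [Mac81] but not finitely based [Gur90]. Corollary 7.2 does not apply, because of the unsolvability of Hilbert's tenth problem.

**Corollary 7.3.** *The algebra $\mathbf N$ has a finitely based expansion.*

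*Proof.* By Theorem 7.1 it is enough to show that $\mathbf N$ is discriminating. The difference of two terms in one variable is a logarithmico-exponential function, analytic on the positive reals. By Hardy's theorem [Har10], such a function is either eventually non-zero or eventually zero. In the second case it vanishes identically, by analyticity. So an invalid equation in one variable has only finitely many solutions in $\mathbf N$.

Now take finitely many invalid equations in $x_1,\dots,x_k$, and argue by induction on $k$, the case $k=0$ being trivial. For each equation separately, choose values of $x_2,\dots,x_k$ that leave it invalid as an equation in $x_1$. Each of the resulting equations has finitely many solutions, so some $a$ falsifies them all. The original equations therefore all remain invalid when $a$ is substituted for $x_1$, and the induction hypothesis applies. □

## 8 Discussion

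For computable data types, hidden sorts add nothing to the power of ordinary initial algebra specifications, but they do add to the power of ω-complete ones. In our counterexample, keeping the equational theory r.e. leaves no room for the functions that a finite basis would need.

The two hypotheses of Theorem 7.1 are of rather different characters. Both, however, ensure that the valid finite *disjunctions* of equations are decidable when the valid equations are. This fails for $D$: if $c$ indexes the pair $((1,h(1),0),e)$, then $g(\mathsf a^{\nu(c,1)}\mathsf bz)$ is always $1$ or $h(1)$ just when $e\notin H$. We do not know whether decidability of the valid disjunctions suffices for a finitely based expansion. One may also ask for a counterexample that has an ordinary finite specification with no hidden functions at all; our construction does not provide one.

The hidden functions of Theorem 7.1 are computable, but their values are largely arbitrary. They have nothing like the operational meaning of the merge operators of process algebra. Corollary 7.3 shows that Gurevič's theorem cannot be extended to all expansions of $\mathbf N$, and it would be interesting to know whether some arithmetically natural operations already give a finite basis.
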